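\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cyc}{\mathop{\mathfrak{S}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}

\title[Strominger K\"ahler-like surfaces and threefolds]{A short proof of the classification of Strominger K\"ahler-like surfaces and threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yau, Zhao and Zheng classified the complete non-K\"ahler Hermitian surfaces and threefolds whose Strominger (Bismut) connection is K\"ahler-like. Their proof, and the later routes to the result, depend on the theorem of Zhao and Zheng that the torsion of such a connection is parallel. We give a short proof directly from the definition. The parallelism of the torsion comes down to a two-case argument at a single point, and the Sasakian structures come from one application of the Hodge star.
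\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g,J)$ be a connected Hermitian manifold of complex dimension $n$, with Levi-Civita connection $D$. Its \emph{Strominger} (or \emph{Bismut}) \emph{connection} $\nabla$ is the unique connection with $\nabla g=0$, $\nabla J=0$ and totally skew-symmetric torsion $T$. The manifold is \emph{Strominger K\"ahler-like} (SKL) if the curvature $R$ of $\nabla$ has the symmetries of a K\"ahler curvature tensor. The only one of these that we use is
\begin{equation}\label{skl}
R(X,Y)Z+R(Y,Z)X+R(Z,X)Y=0 .
\end{equation}

As in \cite{YZZ}, a \emph{Sasakian $3$-manifold} is a Riemannian $3$-manifold with a unit Killing field $\xi$ such that, for some constant $c>0$, the tensor $c^{-1}D\xi$ is an orthogonal complex structure on $H=\xi^\perp$. The other two requirements in \cite{YZZ} are automatic in this dimension: the complex structure is integrable since $H$ has rank two, and $\xi^\flat$ is a contact form since $d\xi^\flat=2D\xi^\flat$ is nondegenerate on $H$.

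The \emph{standard Hermitian structure} on a product $N_1\times N_2$ of Sasakian $3$-manifolds consists of the product metric and the complex structure
\[
J\xi_1=\xi_2,\qquad J=c_i^{-1}D\xi_i\ \text{ on } H_i .
\]
The same definition applies to $N_1\times\R$, with $\xi_2=\partial_t$ and $H_2=0$.

We prove the main theorem of \cite{YZZ}.

\begin{theorem}[Yau--Zhao--Zheng]\label{main}
Let $M$ be a complete non-K\"ahler SKL manifold, with universal cover $\widetilde M$.
\begin{enumerate}
\item If $n=2$, then $\widetilde M$ is holomorphically isometric to $N\times\R$, where $N$ is a Sasakian $3$-manifold.
\item If $n=3$, then $\widetilde M$ is holomorphically isometric either to the product of a non-K\"ahler SKL surface and a K\"ahler curve, or to a product $N_1\times N_2$ of two Sasakian $3$-manifolds.
\end{enumerate}
Here $N\times\R$ and $N_1\times N_2$ carry their standard Hermitian structures.
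\end{theorem}

\subsection*{Previous proofs}
The routes to Theorem~\ref{main} known to us all have two stages.

The first stage is the theorem of Zhao and Zheng \cite{ZZ} that an SKL metric is pluriclosed and has $\nabla T=0$. It settled a conjecture of Angella, Otal, Ugarte and Villacampa \cite{AOUV}. Its proof \cite[\S\S3--4]{ZZ} is a long computation with the Chern structure equations. It shows first that Gauduchon's torsion $1$-form is parallel, and then that the whole torsion is.

The second stage starts from $\nabla T=0$, and exists in three versions.
\begin{itemize}
\item Yau, Zhao and Zheng \cite{YZZ} build a normal operator from the torsion $1$-form, determine its eigenvalues, and compute the connection matrices in adapted frames.
\item Barbaro, Pediconi and Tardini \cite{BPT} classify complete simply connected pluriclosed manifolds with $\nabla T=0$ in all dimensions. They regard $T$ as a Lie bracket, an idea that goes back to Agricola, Ferreira and Friedrich \cite{AFF}. They then use the Samelson--Pittie description of complex structures by root spaces.
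\item Moroianu and Schwahn \cite{MS} classify all Riemannian and almost Hermitian geometries with parallel, closed, skew torsion. They rely on their earlier classification of stabilizer-irreducible geometries with parallel skew torsion.
\end{itemize}
The last two results are much more general than Theorem~\ref{main}. But they assume $\nabla T=0$, so they too need \cite{ZZ} before they apply to SKL manifolds.

\subsection*{What is new}
The statement of Theorem~\ref{main} is not new. Our contribution is a proof of \emph{both} stages in about two pages (Sections~\ref{s:bianchi}--\ref{s:split}), which uses no result from the papers above. There are two simplifications.

The main one is Proposition~\ref{jacobi}, which replaces the Zhao--Zheng theorem. Instead of adapting a frame to the torsion, we adapt it to the $4$-form $\sigma$ that measures the failure of the Jacobi identity for $T$. This leaves three real numbers $s_{12},s_{13},s_{23}$. The sum $s_{12}+s_{13}$ vanishes for one simple reason if $T(e_2,e_3)=0$, and for another if $T(e_2,e_3)\ne0$.

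The second is the way the complex structure is located once the tangent bundle has been split. A one-line identity for the Hodge star takes the place of adapted frames, root spaces or holonomy classification. The Chern connection and the torsion $1$-form appear nowhere in the proof.

Some ingredients are known, and we prove them again. Formula \eqref{nablaT} is in Agricola--Ferreira \cite[Appendix]{AF} and Ivanov--Stanchev \cite{IS}, and in Hermitian components in \cite[Lemma 6]{ZZ}. Splitting along the ideals of $T$ is the idea of \cite{AFF,BPT,MS}. Normal forms of $\sigma$ in real dimension six were used in \cite{AFF}, for torsion already assumed parallel.

We quote only three textbook results, each stated where it is used: the first Bianchi identity with torsion, the structure of compact Lie algebras, and de Rham's theorem. An appendix, not needed for Theorem~\ref{main}, uses the same starting point to prove the Zhao--Zheng theorem and the degenerate torsion theorem of \cite{YZZ} in all dimensions.

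\section{The Bianchi identity}\label{s:bianchi}

Write $\la\,,\ra$ for $g$, and extend all tensors complex multilinearly. \emph{Square brackets always denote the torsion}, never the commutator of vector fields. Thus
\[
\ad_XY=[X,Y]=T(X,Y),\qquad T(X,Y,Z)=\la[X,Y],Z\ra,\qquad D_X=\nabla_X-\tfrac12\ad_X .
\]
The bundle $T^{1,0}M$ is $\nabla$-parallel and involutive, so it is closed under $[\,,]$. It is also isotropic. Hence the real $3$-form $T$ has type $(2,1)+(1,2)$.

The Jacobiator of the bracket is the real $4$-form
\begin{equation}\label{sigma}
\sigma(X,Y,Z,W)=\la[X,Y],[Z,W]\ra+\la[Y,Z],[X,W]\ra+\la[Z,X],[Y,W]\ra .
\end{equation}
An endomorphism $A$ acts on forms by $(A\cdot\phi)(X_1,\dots,X_k)=-\sum_i\phi(X_1,\dots,AX_i,\dots,X_k)$. In this notation \eqref{sigma} reads $\ad_X\cdot\,T=-\iota_X\sigma$.

\begin{lemma}\label{type}
On an SKL manifold,
\begin{equation}\label{nablaT}
\nabla_XT=-\tfrac13\,\iota_X\sigma=\tfrac13\ad_X\cdot\,T ,
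\end{equation}
and the forms $\sigma$ and $\ad_X\cdot\,\sigma$ have type $(2,2)$ for every vector $X$.
\end{lemma}

\begin{proof}
Every linear connection satisfies \cite[Ch.~III, Thm.~5.3]{KN}
\[
\cyc R(X,Y)Z=\cyc\big\{T(T(X,Y),Z)+(\nabla_XT)(Y,Z)\big\},
\]
where $\cyc$ is the cyclic sum over $X,Y,Z$. So \eqref{skl} says that
\begin{equation}\label{cyc}
\cyc\,(\nabla_XT)(Y,Z,W)=-\sigma(X,Y,Z,W).
\end{equation}
The alternation $\cyc\,(\nabla_XT)(Y,Z,W)-(\nabla_WT)(X,Y,Z)$ of $\nabla T$ is a $4$-form. Subtracting it from \eqref{cyc} shows that $\nabla T$ is itself a $4$-form. The three terms on the left of \eqref{cyc} are therefore equal, which gives \eqref{nablaT}.

Since $\nabla$ preserves types, $\iota_X\sigma=-3\nabla_XT$ has type $(2,1)+(1,2)$ for all $X$. So $\sigma$ has type $(2,2)$, and then so does $\nabla_X\sigma$. By \eqref{sigma} we have $\sigma=q(T,T)$, where $q$ is a symmetric bilinear map built from the metric alone. Both $\nabla_X$ and $\ad_X$ are derivations that annihilate the metric. Hence
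\[
\ad_X\cdot\,\sigma=2q(T,\ad_X\cdot\,T)=6q(T,\nabla_XT)=3\nabla_X\sigma . \qedhere
\]
\end{proof}

\section{The torsion is a parallel Lie bracket}

\begin{proposition}\label{jacobi}
On an SKL manifold with $n=2$ or $3$, we have $\sigma=0$ and $\nabla T=0$.
\end{proposition}

\begin{proof}
By \eqref{nablaT} it suffices to show that $\sigma$ vanishes at a given point $x$. For a unitary basis $(e_i)$ of $P=T^{1,0}_xM$, put $T^k_{ij}=T(e_i,e_j,\bar e_k)$. Then
\begin{equation}\label{brackets}
[e_i,e_j]=\sum_rT^r_{ij}\,e_r,\qquad
[e_i,\bar e_j]=\sum_r\big(\ov{T^i_{jr}}\,e_r-T^j_{ir}\,\bar e_r\big).
\end{equation}
For $i\ne j$ put $s_{ij}=s_{ji}=\sigma(e_i,e_j,\bar e_i,\bar e_j)$. By \eqref{sigma} and \eqref{brackets},
\begin{equation}\label{sij}
\begin{aligned}
s_{ij}&=|[e_i,e_j]|^2-|[e_i,\bar e_j]|^2-\la[e_i,\bar e_i],[e_j,\bar e_j]\ra\\
&=\sum_{r\ne i,j}\Big(|T^r_{ij}|^2-|T^i_{jr}|^2-|T^j_{ir}|^2+2\Re\, T^i_{ir}\ov{T^j_{jr}}\Big),
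\end{aligned}
\end{equation}
where the summands with $r=i$ and $r=j$ have been omitted because they are zero. If $n=2$, the sum is empty. Since $s_{12}$ is then the only component of the $(2,2)$-form $\sigma$, we are done.

Let $n=3$. The real $(2,2)$-form $\sigma$ is a Hermitian form on $\Lambda^2P\cong P^*\otimes\Lambda^3P$. By the spectral theorem, we can choose $(e_i)$ so that this form is diagonal in the basis $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$. Up to the order of the arguments, the only components of $\sigma$ are then $s_{12},s_{13},s_{23}$. We claim that $s_{12}+s_{13}=0$.

\smallskip
\emph{Case 1: $[e_2,e_3]=0$.} All the $T^r_{23}$ vanish, so \eqref{sij} gives
\[
s_{12}+s_{13}=-2|T^1_{23}|^2+2\Re\big(T^1_{13}\ov{T^2_{23}}-T^1_{12}\ov{T^3_{23}}\big)=0 .
\]

\emph{Case 2: $[e_2,e_3]\neq0$.} Choose a complex vector $X$ with $T(X,e_2,e_3)=1$. The coefficient of $\bar e_3$ in $[X,e_2]$ is $1$, and the coefficient of $\bar e_2$ in $[X,e_3]$ is $-1$. Since $\ad_X\cdot\,\sigma$ has type $(2,2)$ and $\sigma$ is diagonal,
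\[
0=-(\ad_X\cdot\,\sigma)(e_1,e_2,e_3,\bar e_1)
=\sigma(e_1,\bar e_3,e_3,\bar e_1)-\sigma(e_1,e_2,\bar e_2,\bar e_1)=s_{13}+s_{12}.
\]

This proves the claim. Permuting the indices, any two of $s_{12},s_{13},s_{23}$ have sum zero. So all three vanish.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:split}

We may assume that $M$ is simply connected. Fix $x\in M$.

\subsection*{Step 1: two parallel ideals}
By Proposition~\ref{jacobi}, $(T_xM,[\,,])$ is a Lie algebra with an invariant inner product. It is not abelian, because $T$ is parallel and $g$ is not K\"ahler. Such a Lie algebra is the orthogonal sum of its centre and its finitely many simple ideals, which are compact. The only compact simple Lie algebra of dimension less than $8$ is $\mathfrak{su}(2)$. So $T_xM$ has a simple ideal $E_1$ of dimension $3$. Its complement $E_2=E_1^\perp$ is an ideal of dimension $2n-3$.

The holonomy group of $\nabla$ is connected and acts by orthogonal automorphisms, so it preserves each simple ideal. Hence $E_1$ and $E_2$ extend to $\nabla$-parallel distributions of ideals. They are also $D$-parallel, since $D_X=\nabla_X-\frac12\ad_X$.

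De Rham's theorem \cite[Ch.~IV, \S6]{KN} says that on a complete simply connected Riemannian manifold, an orthogonal $D$-parallel splitting of the tangent bundle comes from a Riemannian product. Thus $M=N_1\times N_2$ with $TN_i=E_i$.

\subsection*{Step 2: $E_1$ contains a complex line}
For $n=2$ this is a dimension count. Let $n=3$, and let $\nu_i$ be a unit volume form of $E_i$. Since the $E_i$ are orthogonal ideals, $T=t_1\nu_1+t_2\nu_2$ with $t_1\ne0$. Choose the signs so that $*\nu_1=\nu_2$ and $*\nu_2=-\nu_1$. Then
\[
(t_1^2+t_2^2)\,\nu_1=t_1T-t_2\,{*T}.
\]
In complex dimension three the Hodge star preserves the space of forms of type $(2,1)+(1,2)$. So $\nu_1$ has no $(3,0)$-part. For an orthonormal basis $X_1,X_2,X_3$ of $E_1$, this part is, up to sign, the wedge product of the $(1,0)$-parts of the covectors $X_k^\flat$. Hence the $X_k$ are linearly dependent in the complex vector space $(T_xM,J)$. That is, $E_1\cap JE_1\ne0$.

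\subsection*{Step 3: the Reeb fields}
By Step 2, $H_1=E_1\cap JE_1$ is a $\nabla$-parallel, $J$-invariant plane field. Since $M$ is simply connected, its orthogonal complement in $E_1$ is spanned by a unit vector field $\xi_1$, and $\nabla\xi_1=0$. The $\nabla$-parallel field $\xi_2=J\xi_1$ is orthogonal to $\xi_1$ and to $H_1$, so it lies in $E_2$. Write $E_2=\R\xi_2\oplus H_2$ orthogonally. Then $H_2$ is $J$-invariant of rank $2n-4$.

The skew endomorphism $\ad_{\xi_i}$ kills $\xi_i$ and $E_i^\perp$. So it equals $2c_iJ$ on $H_i$ and vanishes on $H_i^\perp$. (Put $c_2=0$ if $n=2$.) The function $c_i$ is constant because $\ad_{\xi_i}$ is $\nabla$-parallel, and $c_1\ne0$ because $E_1$ has no centre. From $\nabla\xi_i=0$ we get
\begin{equation}\label{reeb}
D_X\xi_i=\tfrac12[\xi_i,X]=c_i\,J\pi_iX,
\end{equation}
where $\pi_i$ is the orthogonal projection to $H_i$. Thus $\xi_i$ is parallel along the other factor, and is a unit Killing field on $N_i$. Changing the signs of both $\xi_i$ if necessary, we may assume $c_1>0$. Then $N_1$ is Sasakian by \eqref{reeb}. There are three cases.

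If $n=2$, then $N_2=\R$, and $M=N_1\times\R$ has the standard Hermitian structure.

If $n=3$ and $c_2\neq0$, we may assume $c_2>0$. Otherwise, exchange the factors and replace $(\xi_1,\xi_2)$ by $(-\xi_2,\xi_1)$. By \eqref{reeb}, both factors are Sasakian and the Hermitian structure is the standard one.

If $n=3$ and $c_2=0$, then $D\xi_2=0$, so $N_2=\R\times C$ with $TC=H_2$. On $H_2$ the map $J$ is a rotation through a right angle, whose sense is constant by continuity. So $M$ is the Hermitian product of the standard $N_1\times\R$ and the K\"ahler curve $C$. The Strominger connection of a Hermitian product is the product connection. Hence the surface $N_1\times\R$ is SKL and non-K\"ahler, because $M$ is. \qed

\appendix
\section{Higher dimensions}

This appendix is not used above. It derives two further known theorems from Lemma~\ref{type}, and the only gain we claim is brevity. The first proof keeps the plan of \cite{ZZ}, treating a trace first and then the full tensor. The second is a real version of the argument in \cite{YZZ}.

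Repeated indices are summed. Let $\omega$ be the K\"ahler form, and let $\eta$ be the $(1,0)$-form with components $\eta_c=T^a_{ac}$. The $(2,1)$-part $\tau$ of $T$ is a fixed nonzero multiple of $\partial\omega$. Up to a fixed factor, the $T^k_{ij}$ are the components of the Chern torsion and $\eta$ is Gauduchon's torsion $1$-form.

\begin{theorem}[Zhao--Zheng]\label{all}
An SKL manifold of any dimension has $\sigma=0$, $\nabla T=0$ and $dT=0$.
\end{theorem}

\begin{proof}
Put $S^{ab}_{ij}=\sigma(e_i,e_j,\bar e_a,\bar e_b)=\ov{S^{ij}_{ab}}$ and $\beta^a_i=S^{aj}_{ij}=\ov{\beta^i_a}$. By \eqref{sigma} and \eqref{brackets},
\begin{align}
S^{ab}_{ij}&=T^r_{ij}\ov{T^r_{ab}}+T^a_{ir}\ov{T^j_{br}}+T^b_{jr}\ov{T^i_{ar}}-T^a_{jr}\ov{T^i_{br}}-T^b_{ir}\ov{T^j_{ar}},\label{S}\\
\beta^a_i&=T^a_{ir}\bar\eta_r+\eta_r\ov{T^i_{ar}}-T^a_{jr}\ov{T^i_{jr}}.\label{beta}
\end{align}
Since $\sigma$ has type $(2,2)$, the bracket satisfies the Jacobi identity on $P=T^{1,0}_xM$. So $\eta(Z)=-\operatorname{tr}(\ad_Z|_P)$ vanishes on $[P,P]$:
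\begin{equation}\label{eta}
\eta_cT^c_{ij}=0.
\end{equation}
With \eqref{beta}, this gives $\eta_a\beta^a_i=\eta_a\eta_r\ov{T^i_{ar}}=0$.

By \eqref{nablaT}, $-3\nabla_{\bar e_a}T^c_{ij}=S^{ac}_{ij}$ and $3\nabla_{\bar e_a}\eta_c=\beta^a_c$. So differentiating \eqref{eta} yields
\begin{equation}\label{deta}
\beta^a_cT^c_{ij}=\eta_cS^{ac}_{ij}.
\end{equation}
Contracting $a$ with $i$ gives $\beta^i_cT^c_{ij}=\eta_c\beta^c_j=0$. Also $\la\iota_X\sigma,T\ra=-\la\ad_X\cdot\,T,T\ra=0$, since $\ad_X$ is skew. For $X=\bar e_c$ this says $S^{ac}_{ij}\ov{T^a_{ij}}=0$, so \eqref{deta} gives $\beta^a_cT^c_{ij}\ov{T^a_{ij}}=0$. Now \eqref{beta} shows that
\[
\beta^i_a\beta^a_i=2\Re\big(\beta^i_aT^a_{ir}\bar\eta_r\big)-\beta^i_aT^a_{jr}\ov{T^i_{jr}}=0 .
\]
Thus $\beta=0$, and $\eta_cS^{ac}_{ij}=0$ by \eqref{deta}.

By Lemma~\ref{type}, $(\ad_{\bar e_b}\cdot\,\sigma)(e_i,e_j,e_k,\bar e_a)=0$. In components,
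\[
T^b_{kc}S^{ca}_{ij}+T^b_{ic}S^{ca}_{jk}+T^b_{jc}S^{ca}_{ki}=0 .
\]
Contracting $k$ with $a$ gives $T^b_{ac}S^{ca}_{ij}=0$. Contracting $k$ with $b$ shows that $U^a_{ij}=T^b_{ic}S^{ca}_{jb}$ is symmetric in $i,j$. Hence, by \eqref{S} and the skew-symmetry of $T^j_{br}$ in $b,r$,
\[
S^{ij}_{ab}S^{ab}_{ij}=\big(T^r_{ij}S^{ij}_{ab}\big)\ov{T^r_{ab}}+4\,U^j_{rb}\ov{T^j_{br}}=0 .
\]
So $\sigma=0$. By \eqref{nablaT}, $\nabla_XT=0$ and $\ad_X\cdot\,T=0$. Therefore $DT=0$, and so $dT=0$.
\end{proof}

Following \cite{YZZ}, a non-K\"ahler SKL manifold has \emph{degenerate torsion} if $[Z,W]=0$ for all $(1,0)$-vectors $Z,W$ in $\ker\eta$. Equivalently, $\eta\wedge\tau=0$. It satisfies Belgun's \emph{LP condition} if $\eta\ne0$, $\partial\eta=0$ and $\partial\omega=c\,\eta\wedge\partial\bar\eta$ for a constant $c\ne0$.

\begin{theorem}[Yau--Zhao--Zheng]
A non-K\"ahler SKL manifold $M$ has degenerate torsion if and only if it satisfies the LP condition. In that case, if $M$ is complete, then $\widetilde M$ is the Hermitian product of a manifold of complex dimension $2$ or $3$ and a K\"ahler manifold.
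\end{theorem}

\begin{proof}
By Theorem~\ref{all}, $\eta$ is $\nabla$-parallel, and the trace of \eqref{beta} gives $2|\eta|^2=\sum|T^a_{jr}|^2>0$. Write $\bar\eta=\la V,\cdot\ra$ with $V=\bar\eta_re_r$. Since $\nabla V=0$, we have $d\bar\eta=\iota_VT$. Thus $\partial\bar\eta=\iota_V\tau$, and $\partial\eta=0$ by \eqref{eta}. If $\eta\wedge\tau=0$, contraction with $V$ gives $|\eta|^2\tau=\eta\wedge\partial\bar\eta$, so the LP condition holds. Conversely, the LP condition clearly gives $\eta\wedge\tau=0$.

Now let the torsion be degenerate, and work in the Lie algebra $\mathfrak g=T_xM$. Choose $e_n$ proportional to $V$, and let $\Pi$ be the real plane spanned by its real and imaginary parts. By \eqref{eta}, $T^n_{ij}=0$. Hence $[\Pi,\Pi]=0$ by \eqref{brackets}, and $\ad_X$ commutes with $J$ for $X\in\Pi$. By the Jacobi identity, these skew-Hermitian operators commute with each other. So $\Pi^\perp$ is an orthogonal sum of complex lines $L_j$ on which $\ad_X=\la w_j,X\ra J$, for some $w_j\in\Pi$.

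By degeneracy, $T$ restricts to zero on $\Pi^\perp$. Therefore $[L_j,L_k]=0$ for $j\ne k$, and $[Y_j,JY_j]=w_j$ for a unit vector $Y_j\in L_j$. It follows that
\[
0=\sigma(Y_j,JY_j,Y_k,JY_k)=\la w_j,w_k\ra\qquad(j\ne k).
\]
As $\Pi$ is a plane and $T\ne0$, exactly one or two of the $w_j$ are nonzero. So
\[
F=[\mathfrak g,\mathfrak g]+J[\mathfrak g,\mathfrak g]=\Pi\oplus\bigoplus_{w_j\ne0}L_j
\]
has complex dimension $2$ or $3$.

The distribution $F$ is defined by $T$ and $J$, so it is $\nabla$-parallel. It consists of ideals, so it is $D$-parallel too. Its complement $F^\perp$ is central. Hence $(D_XJ)Y=\frac12(J[X,Y]-[X,JY])$ vanishes whenever $X$ or $Y$ lies in $F^\perp$. So the de Rham splitting of $\widetilde M$ along $F\oplus F^\perp$ is a Hermitian product, and its second factor is K\"ahler.
\end{proof}

\begin{thebibliography}{AOUV}

\bibitem[AF]{AF} I. Agricola and A. C. Ferreira, \emph{Einstein manifolds with skew torsion}, arXiv:1209.5886.

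\bibitem[AFF]{AFF} I. Agricola, A. C. Ferreira and T. Friedrich, \emph{The classification of naturally reductive homogeneous spaces in dimensions $n\le6$}, Differential Geom. Appl. 39 (2015); arXiv:1407.4936.

\bibitem[AOUV]{AOUV} D. Angella, A. Otal, L. Ugarte and R. Villacampa, \emph{On Gauduchon connections with K\"ahler-like curvature}, arXiv:1809.02632.

\bibitem[BPT]{BPT} G. Barbaro, F. Pediconi and N. Tardini, \emph{Pluriclosed manifolds with parallel Bismut torsion}, arXiv:2406.07039.

\bibitem[IS]{IS} S. Ivanov and N. Stanchev, \emph{The Riemannian Bianchi identities of metric connections with skew torsion and generalized Ricci solitons}, arXiv:2307.03986.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of Differential Geometry}, Vol.~I, Interscience, 1963.

\bibitem[MS]{MS} A. Moroianu and P. Schwahn, \emph{Geometries with parallel, skew-symmetric and closed torsion}, arXiv:2605.13227.

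\bibitem[YZZ]{YZZ} S.-T. Yau, Q. Zhao and F. Zheng, \emph{On Strominger K\"ahler-like manifolds with degenerate torsion}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[ZZ]{ZZ} Q. Zhao and F. Zheng, \emph{Strominger connection and pluriclosed metrics}, J. Reine Angew. Math. 796 (2023); arXiv:1904.06604.

\end{thebibliography}

\end{document}
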